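\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\Lo}{L_{\mathrm{ord}}}
\newcommand{\Le}{L_{\mathrm{ent}}}
\newcommand{\n}[1]{\|#1\|}
\DeclareMathOperator{\Lip}{Lip}

\title[Neutral compartmental systems beyond the exponential ordering]
{Convergence and arbitrary dynamics in neutral compartmental systems beyond the exponential ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine where convergence ends for closed neutral compartmental systems with increasing transport functions. Two explicit thresholds for the transport rates appear. The first is the limit of the exponential ordering. Up to it all solutions of strongly connected autonomous networks converge. Immediately above it such networks reproduce any continuous map of a cube, with any prescribed accuracy, and they can be chaotic although all their equilibria are stable. If material is routed in fixed proportions, or if only one compartment is neutral, a new entropy gives convergence up to the second threshold, which is sharp and can be exponentially larger. In that range the omega-limit sets are copies of the base under slow recurrent forcing.
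\end{abstract}

\maketitle

\section{Introduction}
Much of what is known about the global dynamics of delay equations with a conserved quantity comes from order. The convergence theory of monotone semiflows of Hirsch~\cite{H} was carried to delay equations which are not quasimonotone by Smith and Thieme~\cite{ST}, through the exponential ordering, and to recurrent time dependence by Jiang and Zhao~\cite{JZ}. These methods give sufficient conditions, and they say nothing about what happens once the order is lost. The purpose of this paper is to answer that question for closed neutral compartmental systems.

In the model of Gy\H{o}ri and Wu~\cite{GW}, material travels between compartments along pipes, each flux is an increasing function of the content of the donor, and a neutral term accounts for the material produced or swallowed inside the compartments. Its simplest instance is
\begin{equation}\label{scalar}
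\frac{d}{dt}[x(t)-c\,x(t-\tau)]=-h(x(t))+h(x(t-\sigma)),\qquad 0\le c<1 .
\end{equation}
Convergence for $\tau=\sigma$ was studied by Arino and Bourad~\cite{AB} and Wu~\cite{W}. Krisztin~\cite{K} found a linear example with $\tau\ne\sigma$ and a nonconstant periodic solution, and Krisztin and Wu~\cite{KW} recovered convergence for different delays when an exponential ordering is preserved. Nonautonomous networks were treated by Mu\~noz-Villarragut, Novo and Obaya~\cite{MNO} under a condition which ties the neutral term to the pipes, and by Novo, Obaya and Villarragut~\cite{NOV} for arbitrary pipes. If the neutral term of a compartment is given by a measure $\nu$ and its outflow has slope at most $L$, the monotonicity hypothesis (H5) of~\cite{NOV} reads $L<\Lo(\nu)$, where
\begin{equation}\label{Lo}
\Lo(\nu)=\sup_{\beta\ge0}\ \beta\Big(1-\int e^{\beta s}\,d\nu(s)\Big).
\end{equation}
The later papers \cite{OV,NOV2,NV} allow time dependent neutral operators and more general initial data, again by monotone methods.

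We prove that $\Lo$ separates convergence from arbitrary dynamics, even in the absence of forcing. If $L\le\Lo(\nu)$, all the solutions of a strongly connected autonomous network converge. If $L>\Lo(\nu)$, then for every continuous map $f$ of a cube there is such a network, with analytic increasing transport functions, in which a pulse circulates forever and its shape is updated by $f$ at each turn, up to a prescribed error (Theorem~\ref{universal}). In particular, there are open sets of solutions which do not converge, and invariant sets of positive entropy. This is a result of the type of Smale~\cite{S}. Complicated dynamics in compartmental ordinary differential equations is well known when general dependence of the fluxes on the state is allowed (see Jacquez and Simon~\cite{JS}). Here each flux depends increasingly on its donor alone, and every solution would converge if the neutral term were deleted.

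No loss of local stability takes place at $\Lo$. Let $c$ and $m$ be the mass and the first moment of $\nu$, and put
\begin{equation}\label{Le}
\Le(\nu)=\frac{(1-c)^2}{2m}.
\end{equation}
All equilibria are stable when $L<\Le(\nu)$. Moreover, all solutions converge when $\Lambda L\le\Le(\nu)$, where $\Lambda\ge1$ measures how far the equilibrium outflows are from being proportional to each other (Theorem~\ref{conv}). One has $\Lambda=1$ for~\eqref{scalar}, for networks with fixed routing proportions, and for networks with only one neutral compartment, and then the bound is sharp. For~\eqref{scalar},
\[
\Lo\le\frac{\log(1/c)}{\tau},\qquad \Le=\frac{(1-c)^2}{2c\tau};
\]
if $c=0.01$ and $\tau=1$ the two thresholds are about $2.4$ and $49$. If $\nu$ has a power tail, then $\Lo=0$ while $\Le>0$. Under the same condition, the omega-limit sets are copies of the base when the transport functions vary recurrently and slowly (Theorem~\ref{copy}).

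Our convergence results need neither the Lipschitz initial data nor the bound $\sum_i c_i<1$ on the neutral masses assumed in~\cite{NOV}, and optimality is meant in the class of networks without that bound. On the other hand, we assume strong connectivity and a positive lower bound for the slopes, and we make no claim about fast forcing.

Several ideas are borrowed. Our entropy is built from the curve of equilibria, like the adapted entropies of Audusse and Perthame~\cite{AP}, and its part for the pipes resembles the functional of Lipt\'ak, Hangos, Pituk and Szederk\'enyi~\cite{LHPS}. For a linear compartment, the two thresholds correspond to $L^\infty$ and $L^2$ string stability (see Ploeg, van de Wouw and Nijmeijer~\cite{PWN}). The decomposition of a signal into level sets appears in Brenier~\cite{B}, and the approximation of functionals follows Boyd and Chua~\cite{BC}. The new ingredients are the sharp entropy estimate for the neutral term and an amplifier of arbitrary gain built from mass-conserving compartments.

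The paper is arranged as follows. Section~\ref{prelim} describes the model and the response of one linear compartment. Section~\ref{entropy} constructs the entropy, and Section~\ref{omega} deduces the structure of the omega-limit sets. The amplifier is built in Section~\ref{ampl} and inserted in a closed network in Section~\ref{real}. Section~\ref{appl} combines these results to obtain the exact thresholds.

\section{Some preliminaries}\label{prelim}
We write $|\cdot|$ for the maximum norm of a vector, $\n{\cdot}$ for the supremum norm of a function and $\Lip$ for its Lipschitz constant. The \emph{slopes} of a function are its difference quotients. For a finite positive measure $\mu$ on $[0,\infty)$ and a bounded continuous function $x$ on a left half-line, let $\mu*x(t)=\int x(t-s)\,d\mu(s)$ and $\bar\mu(s)=\mu(s,\infty)$, $s\geq 0$. If $\mu$ has a finite first moment, then $\bar\mu*x(t)=\int\int_{t-s}^t x(u)\,du\,d\mu(s)$ and
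\begin{equation}\label{tail}
(\bar\mu*x)'=\mu[0,\infty)\,x-\mu*x .
\end{equation}

A \emph{memory} is a positive measure $\nu$ on $(0,\infty)$ with mass $c<1$ and finite second moment. The measure $\rho=\sum_{n\ge0}\nu^{*n}$ is then finite, has a finite second moment, and satisfies $x=\rho*(x-\nu*x)$. For $\nu=0$ both \eqref{Lo} and~\eqref{Le} are infinite. Otherwise, $e^{\beta s}\ge1+\beta s$ gives $\Lo(\nu)\le\Le(\nu)/2$.

A closed system of $N$ compartments is governed by
\begin{equation}\label{sys}
(z_i-\nu_i*z_i)'=-\sum_{j=1}^N F_{ji}+\sum_{j=1}^N\mu_{ij}*F_{ij},
\qquad F_{ij}(t)=g_{ij}(t,z_j(t)),
\end{equation}
where the \emph{transport functions} $g_{ij}$ are continuous. We put $h_i=\sum_jg_{ji}$ and assume:
\begin{itemize}
\item[(H1)] Each $\nu_i$ is a memory, and each $\mu_{ij}$ is a probability measure on $[0,\infty)$ with finite first moment.
\item[(H2)] There are a strongly connected directed graph on $\{1,\dots,N\}$ and constants $l,L_i>0$ with the following properties for every $t$. If $j\to i$ is not an arc, then $g_{ij}=0$. If it is an arc, then $g_{ij}(t,0)=0$ and the slopes of $g_{ij}(t,\cdot)$ are at least $l$. The slopes of $h_i(t,\cdot)$ are at most $L_i$.
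\end{itemize}
Loops are allowed, and there is one if $N=1$. Initial data are bounded continuous functions on a left half-line. The contraction principle in an exponentially weighted norm gives a unique global solution, which depends continuously on the data. If $z_0$ is its datum at time $0$, then $|z(t)|\le Ce^{Ct}\n{z_0}$, with $C$ depending only on the measures and the $L_i$. By~\eqref{tail}, the \emph{mass}
\[
M=\sum_i(z_i-\nu_i*z_i)+\sum_{i,j}\bar\mu_{ij}*F_{ij}
\]
is constant along solutions. An \emph{equilibrium} of an autonomous system is a constant solution $z^*$. To \emph{move the origin} to $z^*$ means to replace $z$ by $z-z^*$ and $g_{ij}(v)$ by $g_{ij}(v+z_j^*)-g_{ij}(z^*_j)$.

\begin{lemma}\label{equil}
The equilibria of an autonomous system satisfying {\rm(H1)--(H2)} form a curve $E(k)$, $k\in\R$, with $h_1(E_1(k))=k$ and $E(0)=0$. The slopes of each $E_i$ lie between two positive constants depending only on $N$, $l$ and the $L_i$. There is exactly one equilibrium of each mass.
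\end{lemma}

\begin{proof}
For small $\theta>0$, the map with components $x_i+\theta(\sum_jg_{ij}(x_j)-h_i(x_i))$ preserves $\sum x_i$ and the orthants $\pm[0,\infty)^N$. Brouwer's theorem provides an equilibrium with any given sum of components. The difference $w$ of two distinct equilibria satisfies
\begin{equation}\label{PF}
b_iw_i=\sum_jb_{ij}w_j,\qquad b_i=\sum_jb_{ji}\le L_i,
\end{equation}
where $b_{ij}$ is a slope of $g_{ij}$. By the Perron--Frobenius theorem all the $w_i$ have the same strict sign. Hence $l|w_j|\le L_i|w_i|$ along each arc $j\to i$, and all the $w_i$ are comparable. This gives the curve and the bounds. The mass of $E(k)$ is then a continuous increasing bijection of $\R$.
\end{proof}

\begin{lemma}\label{compact}
Fix the measures, the graph and the constants in {\rm(H1)--(H2)}, and let $g^n\to g$ locally uniformly. Let $z^n$ be uniformly bounded on $(-\infty,0]$ and solve the system given by $g^n$ on $[-t_n,0]$, where $t_n\to\infty$. Then a subsequence converges locally uniformly to a bounded solution on $(-\infty,0]$ of the system given by $g$, and the masses converge. The same holds with $\R$ and $[-t_n,\infty)$ in place of these intervals.
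\end{lemma}

\begin{proof}
The functions $y_i^n=z_i^n-\nu_i*z_i^n$ are uniformly bounded, and uniformly Lipschitz for $t\ge-t_n$. A subsequence converges locally uniformly, and so does $z_i^n=\rho_i*y_i^n$. Dominated convergence applies to the integrated equation and to the mass.
\end{proof}

We next consider one linear compartment with memory $\nu$ and rate $L>0$,
\begin{equation}\label{one}
(x-\nu*x)'=L(u-x).
\end{equation}
Let $r$ vanish for $t<0$ and solve $r'=-L\rho*r$, $r(0)=1$, for $t\ge0$. Put $T=L\rho*r$.

\begin{lemma}\label{linear}
\begin{itemize}
\item[\rm(i)] The functions $r$ and $T$ are integrable against $1+t^2$. Moreover, $|r|\le1$ and $r(t)=\int_t^\infty T$ for $t\ge0$. In particular, $\int T=1$.
\item[\rm(ii)] For $u$ bounded and continuous on a left half-line, $T*u$ is the only bounded solution of~\eqref{one} there. If $x$ solves~\eqref{one} with $u=0$ for $t\ge0$, then $\n{x}\le C\sup_{t\le0}|x(t)|$.
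\item[\rm(iii)] If $L\le\Lo(\nu)$, then $r,T>0$ on $[0,\infty)$. If $L>\Lo(\nu)$, then $r$ takes negative values.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By the Paley--Wiener theorem for differential resolvents \cite[Chapter~3, Theorem~3.5]{GLS}, $r$ is integrable if $\lambda+L\widehat\rho(\lambda)\ne0$ for $\operatorname{Re}\lambda\ge0$, where the hat denotes the Laplace transform. This holds because $\widehat\rho=1/(1-\widehat\nu)$ has positive real part. Thus $T=-r'$ is integrable and $r(t)=\int_t^\infty T$. Differentiation of $\widehat r=1/(\lambda+L\widehat\rho)$ gives $t\,r=(\delta_0-L\,s\rho)*r*r$. This identity shows that $|r|$ has a first moment, and then that it has a second one. The same follows for $|T|$. Finally, $Lr=T-\nu*T$, so that
\[
\tfrac L2(1-r(t)^2)=\int_0^tT\,(T-\nu*T)\ge(1-c)\int_0^tT^2\ge0 .
\]

(ii) If $x=T*u$, then $x-\nu*x=Lr*u$, whose derivative is $L(u-x)$. If $x$ solves the homogeneous equation for $t\ge0$, then $y=x-\nu*x$ solves $y'=-L\rho*y$ there. Variation of constants gives
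\[
|y(t)|\le\big(|r|+L|r|*\bar\rho\big)(t)\,\sup_{s\le0}|y(s)| .
\]
The first factor is bounded and tends to zero. Since $x=\rho*y$, both the estimate and the uniqueness follow.

(iii) Let $L\le\Lo(\nu)$. If $\nu\neq0$, the supremum in~\eqref{Lo} is attained, by upper semicontinuity. So in every case there is $\beta$ such that $d\rho_\beta=Le^{\beta s}d\rho$ has mass at most $\beta$. The function $w=e^{\beta t}r$ satisfies $w(0)=1$ and
\[
w'(t)=(\beta-\rho_\beta[0,t])\,w(t)+\int_{[0,t]}(w(t)-w(t-s))\,d\rho_\beta(s).
\]
This is a Volterra equation for $w'$ with nonnegative bounded kernel and forcing. Hence $w'\ge0$, $r>0$ and $T\ge Lr>0$.

For the converse we use a standard argument of oscillation theory~\cite{GL}. Let $L>\Lo(\nu)$ and suppose that $r\ge0$. Then $T\ge0$ and $r$ is nonincreasing. If $r>0$, the function $\lambda=T/r$ satisfies
\[
\lambda(t)=L\int_{[0,t]}\exp\Big(\int_{t-s}^t\lambda\Big)d\rho(s).
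\]
If $\beta=\liminf_{t\to\infty}\lambda(t)$ were finite, Fatou's lemma would give $\beta\ge L\int e^{\beta s}d\rho$, and so $L\le\Lo(\nu)$. Therefore $r$ vanishes eventually or decays faster than every exponential, and $T$ has all its exponential moments. Now $T\ge\nu*T$ gives $\int e^{\beta s}d\nu\le1$ for every $\beta$, which is impossible because $\nu\ne0$.
\end{proof}

\section{An entropy for neutral systems}\label{entropy}
In this section the system is autonomous. Let $q_i(k)=h_i(E_i(k))$ be the outflow of compartment $i$ at the equilibrium $E(k)$. Its \emph{distortion} $\Lambda_i\in[1,\infty)$ is the supremum of the slopes of $q_i$ divided by their infimum. We add the hypothesis
\begin{itemize}
\item[(H3)] $L_i\le\max\{\Lo(\nu_i),\ \Le(\nu_i)/\Lambda_i\}$ for each $i$.
\end{itemize}
It imposes nothing when $\nu_i=0$, and it is unaffected by moving the origin. Always $\Lambda_1=1$, and any compartment may be numbered first. We speak of \emph{fixed routing} when $g_{ij}=p_{ij}h_j$ for constants $p_{ij}$. In that case $q(k)$ is $k$ times a Perron vector of $(p_{ij})$, so $\Lambda_i=1$ for all $i$. Linear systems have fixed routing.

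\begin{theorem}\label{liouville}
Under {\rm(H1)--(H3)}, every bounded solution on $(-\infty,0]$ is an equilibrium.
\end{theorem}

\begin{proof}
Let $z$ be such a solution and $y_i=z_i-\nu_i*z_i$. From $z_i=\rho_i*y_i$ and the equation, $z$ is $C^1$ and $z'$ is bounded and Lipschitz.

Call $i$ \emph{ordered} if $L_i\le\Lo(\nu_i)$. To each ordered compartment we attach an additional loop, with the nondecreasing transport function $L_iv-h_i(v)$ and transit measure $\delta_0$. This does not change the equation, and it makes the outflow equal to $L_iz_i$. We keep the parametrization $E(k)$.

\emph{The pipes.} For an arc $a\colon j\to i$ with data $g_a,\mu_a$, let
\[
q_a=g_a\circ E_j,\qquad \eta_a(k)=\int_0^ks\,dq_a(s)\ge0 .
\]
Let $q_i$ now denote the sum of the $q_a$ over the arcs leaving $i$, which equals the sum over the arcs entering $i$. It has changed only for ordered $i$. Put $\Phi_i(v)=\int_0^vq_i^{-1}$. Then $\Phi_i(q_i(k))$ is the sum of the $\eta_a(k)$ over either set of arcs. With $k_j(t)=E_j^{-1}(z_j(t))$, the outflow and the inflow of $i$ are
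\[
v_i=q_i(k_i),\qquad u_i=\sum_{a\colon j\to i}\mu_a*q_a(k_j),
\]
and $y_i'=u_i-v_i$. Since $q_a$ is nondecreasing, $\eta_a(k)\ge\eta_a(k')+k'(q_a(k)-q_a(k'))$. Take $k=k_j(t-s)$ and $k'=q_i^{-1}(u_i(t))$, integrate against $\mu_a$, and sum over the arcs entering $i$. The linear terms cancel, and we obtain $\sum_{a\colon j\to i}\mu_a*\eta_a(k_j)\ge\Phi_i(u_i)$. By~\eqref{tail}, the nonnegative function $W_0=\sum_a\bar\mu_a*\eta_a(k_j)$ therefore satisfies
\begin{equation}\label{pipes}
W_0'\le\sum_i\big(\Phi_i(v_i)-\Phi_i(u_i)\big).
\end{equation}

\emph{The compartments.} For each $i$ we construct bounded functions $W_i$, $p_i\ge0$ and $d_i\ge0$ such that
\begin{equation}\label{node}
W_i'\le\Phi_i(u_i)-\Phi_i(v_i)-d_i,\qquad W_i\ge p_i-\nu_i*p_i,
\end{equation}
and such that $d_i\equiv0$ only if $z_i$ is constant. We drop the index.

If the compartment is ordered, Lemma~\ref{linear} gives $v=T*u$, where $T$ is a positive probability density. Take
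\[
W=r*\Phi(u),\qquad p=0,\qquad d=T*\Phi(u)-\Phi(T*u).
\]
The required properties follow from~\eqref{tail}, Jensen's inequality and the strict convexity of $\Phi$.

Otherwise $\nu\ne0$ and $2\Lambda Lm\le(1-c)^2$. The slopes of $\Phi'$ lie in an interval $[b,\Lambda b]$ with $b>0$, so $\psi=\Phi'\circ h$ has Lipschitz constant at most $b\Lambda L$. Put $p(t)=\int_0^{z(t)}\psi$. Then
\begin{align*}
\Phi(u)-\Phi(v)&\ge\psi(z)\,y'+\tfrac b2\,y'^2,\\
y'^2&\ge(1-c)\,(z'^2-\nu*z'^2),\\
\psi(z)\,y'&=(p-\nu*p)'-\int\big[\psi(z(t))-\psi(z(t-s))\big]z'(t-s)\,d\nu(s).
\end{align*}
The second line is Jensen's inequality for $z'=(1-c)\frac{y'}{1-c}+\nu*z'$. The last integral is at most
\[
\frac{b\Lambda L}2\int\Big[\frac{(z(t)-z(t-s))^2}{s}+s\,z'(t-s)^2\Big]d\nu(s)
=\frac{b\Lambda L}{2}\big(\bar\nu*z'^2+(s\nu)*z'^2\big)-d,
\]
where
\[
d(t)=\frac{b\Lambda L}2\int\Big[\int_{t-s}^tz'^2-\frac{(z(t)-z(t-s))^2}{s}\Big]d\nu(s)\ge0 .
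\]
With the measure $\lambda=(1-c)\nu+\Lambda L(\bar\nu\,ds+s\nu)$, these estimates give
\[
\Phi(u)-\Phi(v)\ge(p-\nu*p)'+\tfrac b2\big((1-c)z'^2-\lambda*z'^2\big)+d .
\]
The mass of $\lambda$ is $(1-c)c+2\Lambda Lm\le1-c$, and its first moment is finite. Hence $W=p-\nu*p+\frac b2\,\bar\lambda*z'^2$ satisfies~\eqref{node}. If $d\equiv0$, fix $s>0$ in the support of $\nu$. Equality in the Cauchy--Schwarz inequality makes $z'$ constant on every interval $[t-s,t]$. So $z$ is affine and bounded, hence constant.

\emph{Conclusion.} The function $V=W_0+\sum_{i\geq1}W_i$ is bounded, and $V'\le-\sum_id_i$ by \eqref{pipes} and~\eqref{node}. Its value at $t$ is a fixed functional of the past of $(z,z')$. This functional vanishes at zero and is continuous under bounded, locally uniform convergence.

Choose $t_n\to-\infty$ such that $z(t_n+\cdot)$ converges locally in $C^1$ to a solution $z^*$. Along $z^*$ the functional is constantly $V(-\infty)$, so $z^*$ is an equilibrium. Move the origin to $z^*$ and construct $V$ again. Now $V(-\infty)=0$, and hence $V\le0$. The finite measure $\Pi=\rho_1*\dots*\rho_N$ satisfies $\Pi\ge\delta_0$. Therefore
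\[
V\ge\Pi*V\ge\sum_i\Pi*(p_i-\nu_i*p_i)\ge0,
\]
because $\rho_i*(p_i-\nu_i*p_i)=p_i$. Thus $V\equiv0$, all the $d_i$ vanish, and $z$ is constant.
\end{proof}

\section{Structure of the omega-limit sets}\label{omega}
Fix the measures, the graph and the constants, and let $\mathcal G$ be the set of autonomous $g$ satisfying (H2)--(H3). It is compact for locally uniform convergence. Indeed, by Lemma~\ref{equil} the curves of equilibria converge when the transport functions do, so upper bounds for $\Lambda_i$ pass to the limit. It is also invariant under $g\mapsto g(R\,\cdot)/R$ for $R>0$. If $\mathcal G$ is nonempty, it contains every linear $g$ satisfying (H2).

\begin{proposition}\label{bound}
There are $\delta,C>0$ with the following property. Suppose that $g(t,\cdot)\in\mathcal G$ for all $t$ and that $|g(t,v)-g(s,v)|\le\delta|v|$ for $|t-s|\le1$. Then every solution satisfies $\n z\le C\n{z_0}$, and every bounded solution on $\R$ with mass $M$ satisfies $\n z\le C|M|$.
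\end{proposition}

\begin{proof}
Suppose that one of the estimates fails for solutions $z^n$, with $\delta=1/n$ and $C=n$. In the first case choose $t_n$ with
\[
R_n:=|z^n(t_n)|=\sup_{t\le t_n}|z^n(t)|>n\n{z_0^n};
\]
the exponential bound forces $t_n\to\infty$. In the second case put $R_n=\n{z^n}$ and choose $t_n$ with $|z^n(t_n)|\ge R_n/2$.

The functions $z^n(t_n+\cdot)/R_n$ are bounded by $1$ on $(-\infty,0]$, and their masses tend to zero. Their transport functions $g^n(t_n+t,R_nv)/R_n$ converge, along a subsequence, to an autonomous element of $\mathcal G$. Lemma~\ref{compact} gives a nonzero bounded solution on $(-\infty,0]$ with mass zero. This contradicts Theorem~\ref{liouville} and Lemma~\ref{equil}.
\end{proof}

\begin{theorem}\label{conv}
Let~\eqref{sys} be autonomous and satisfy {\rm(H1)--(H3)}. Then every equilibrium is stable, and every solution converges to the equilibrium with the same mass.
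\end{theorem}

\begin{proof}
Proposition~\ref{bound} gives boundedness and, after moving the origin, stability. By Lemma~\ref{compact} and Theorem~\ref{liouville}, each sequence of translates $z(t_n+\cdot)$ with $t_n\to\infty$ has a subsequence converging to an equilibrium with the mass of $z$. There is only one such equilibrium.
\end{proof}

Now let $(t,\w)\mapsto\w{\cdot}t$ be a minimal flow on a compact metric space $\Omega$. Let $g\colon\Omega\times\R\to\R^{N\times N}$ be such that $\partial_vg$ is uniformly continuous and $g(\w,\cdot)\in\mathcal G$ for each $\w$. We denote by $\eqref{sys}_{\w,\ep}$ the system with transport functions $g(\w{\cdot}(\ep t),v)$.

\begin{theorem}\label{copy}
For each $R>0$ there is $\ep_0>0$ such that, if $0<\ep\le\ep_0$ and $|M|\le R$, there is a continuous map $a_M\colon\Omega\to\R^N$ with the following properties. For each $\w$, the function $a_M(\w{\cdot}(\ep t))$ is the only bounded solution of $\eqref{sys}_{\w,\ep}$ on $\R$ with mass $M$. Every solution of $\eqref{sys}_{\w,\ep}$ with mass $M$ satisfies
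\[
\lim_{t\to\infty}|z(t)-a_M(\w{\cdot}(\ep t))|=0 .
\]
In particular, its omega-limit set is a copy of the base.
\end{theorem}

\begin{proof}
Proposition~\ref{bound} applies for small $\ep$, uniformly in $\w$. At time $-n$ take a constant datum with equal components and mass $M$. These data are uniformly bounded, and Lemma~\ref{compact} yields a bounded solution on $\R$ with mass $M$.

Suppose that uniqueness fails for $\ep_n\to0$, points $\w_n$ and masses $|M_n|\le R$, with solutions $z^n\ne\tilde z^n$. They are bounded by $CR$. Put $w^n=(z^n-\tilde z^n)/\n{z^n-\tilde z^n}$. After translating and taking a subsequence, $|w^n(0)|\ge1/2$, $\w_n\to\w$, and $z^n,\tilde z^n$ converge locally uniformly to bounded solutions of the autonomous system given by $g(\w,\cdot)$. These limits have the same mass, so by Theorem~\ref{liouville} both are the same equilibrium $z^*$.

The function $w^n$ is a solution with mass zero of the linear system~\eqref{sys} whose coefficients are
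\[
\int_0^1\partial_vg_{ij}\big(\w_n{\cdot}(\ep_nt),\ s\,z_j^n(t)+(1-s)\,\tilde z_j^n(t)\big)\,ds .
\]
They converge locally uniformly to the constants $\partial_vg_{ij}(\w,z_j^*)$, which define an element of $\mathcal G$. A limit of $w^n$ is a nonzero bounded solution of that system with mass zero, a contradiction.

Define $a_M(\w)$ as the value at $0$ of the unique solution. Uniqueness and Lemma~\ref{compact} give its form and the continuity of $a_M$. If $z$ has mass $M$, $t_n\to\infty$ and $\w{\cdot}(\ep t_n)\to\w^*$, they also give $z(t_n)\to a_M(\w^*)$. This proves the limit.
\end{proof}

\begin{corollary}\label{local}
Let~\eqref{sys} be autonomous, with $C^1$ transport functions, and satisfy {\rm(H1)--(H2)} and $L_i<\Le(\nu_i)$ for all $i$. Then every equilibrium is stable and attracts all nearby solutions with the same mass.
\end{corollary}

\begin{proof}
Move the origin to the equilibrium. Outside $[-\theta,\theta]$ replace each $g_{ij}$ by its tangent lines at $\pm\theta$. Hypothesis (H2) persists, and all slopes of the new $g_{ij}$ tend uniformly to $g_{ij}'(0)$ as $\theta\to0$. The slopes of $q_i$ are the ratios $b_iw_i/(b_1w_1)$ in~\eqref{PF}, which depend continuously on $(b_{ij})$. Hence $\Lambda_i\to1$, and Theorem~\ref{conv} applies to the modified system for small $\theta$. By stability, its solutions with small data solve the original system.
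\end{proof}

\section{Amplification beyond the exponential ordering}\label{ampl}
In this section and the next one we fix a memory $\nu$ and a rate $L>\Lo(\nu)$. By Lemma~\ref{linear}, the step response $S(t)=\int_{-\infty}^tT$ is nonnegative and exceeds $1$ somewhere. Thus
\[
A=\int_0^\infty(S(t)-1)_+\,dt\in(0,\infty).
\]
We will collect many of these overshoots while losing almost nothing of the signal which produces them.

We work in the time scale $x_i(t)=z_i(t/\ep)$, where $T$ becomes $T_\ep(t)=\ep^{-1}T(t/\ep)$. Suppose that the transport functions are $L\phi_a$, and that the $\phi_a$ on the arcs leaving each compartment add up to the identity. By Lemma~\ref{linear}(ii), the bounded solutions on a left half-line are those of
\begin{equation}\label{signal}
x_i=T_\ep*\sum_{a\colon j\to i}\mu_a*\phi_a(x_j),
\end{equation}
where the transit measures are expressed in the new time.

\begin{definition}
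A \emph{circuit} is a finite acyclic directed graph with two distinguished vertices, the \emph{source} and the \emph{sink}. Every vertex is reachable from the source, no arc leaves the sink, and no arc joins the source to the sink. Each arc carries a compactly supported probability measure $\mu_a$ on $[0,\infty)$ and a nondecreasing function $\phi_a$ with $\phi_a(0)=0$. At each vertex the \emph{waste} $v-\sum\phi_a(v)$, summed over the outgoing arcs, must be nondecreasing.

Given $\ep>0$ and a bounded continuous signal $U$ on $\R$ at the source, \eqref{signal} defines the signals at the other vertices. The one at the sink is the \emph{output} $\mathcal C_\ep U$.
\end{definition}

\begin{definition}
An operator $\mathcal F$ on bounded continuous functions, commuting with translations, is \emph{realizable} if the following holds. Given $R,\eta>0$, for every sufficiently small $\ep$ and then every sufficiently large $\Delta$, there is a circuit such that
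\[
\n{\mathcal C_\ep U-(\mathcal FU)(\cdot-\Delta)}\le\eta\qquad\text{whenever }\n U\le R .
\]
\end{definition}

Realizability is unaffected by a time shift of $\mathcal F$, and it passes to limits which are uniform on bounded sets.

Fix $\delta>0$ and a positive integer $J$. For $-J\le j<J$, let $\pi_j$ be the nearest point projection of $\R$ onto $[j\delta,(j+1)\delta]$, and let $\phi_j=\pi_j-\pi_j(0)$. Let $\psi_j(v)$ be $v$ minus its projection onto the interval $\phi_j(\R)$. The functions $\phi_j$, $\psi_j$ and $\mathrm{id}-\psi_j$ are nondecreasing and vanish at $0$, and $\sum_j\phi_j$ is the projection onto $[-J\delta,J\delta]$. If each slice $\phi_j(x)$ of a signal is sent to its own compartment, the total overshoot is
\[
Xx=\sum_j\psi_j(T_\ep*\phi_j(x)).
\]

\begin{lemma}\label{slice}
One has $\n{Xx}\le\n T_1\n x$ and $\Lip Xx\le\n T_1\Lip x$. If $\n x\le J\delta$ and $x'$ is Lipschitz, then
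\[
\n{Xx-\ep A\,x'}\le C(\delta+\ep^2\Lip x'),
\]
where $C$ depends only on $T$.
\end{lemma}

\begin{proof}
The first two bounds follow from $\sum_j|\phi_j(v)-\phi_j(w)|\le|v-w|$. For the third, fix $t$ and put $Y_\theta=(T_\ep*1_{\{x>\theta\}})(t)$. Let $\psi(v)$ be $v$ minus its projection onto $[0,1]$. Since $\int T=1$, the $j$th term of $Xx(t)$ is
\[
\delta\,\psi\Big(\frac1\delta\int_{j\delta}^{(j+1)\delta}Y_\theta\,d\theta\Big).
\]
The oscillation of $Y_\theta$ on this interval is at most $(|T_\ep|*1_{\{j\delta<x\le(j+1)\delta\}})(t)$, and these numbers add up to at most $\n T_1$. Also $\psi(Y_\theta)=0$ for $|\theta|>J\delta$. Hence
\[
\Big|Xx(t)-\int_\R\psi(Y_\theta)\,d\theta\Big|\le\delta\n T_1 .
\]
Let $\tilde x$ be the tangent line to $x$ at $t$. Since $\int|1_{\{x>\theta\}}-1_{\{\tilde x>\theta\}}|\,d\theta=|x-\tilde x|$, replacing $x$ by $\tilde x$ changes the last integral by at most $(|T_\ep|*|x-\tilde x|)(t)\le C\ep^2\Lip x'$.

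It remains to compute the integral for $\tilde x$. If its slope $p$ is positive, then $Y_\theta=S((x(t)-\theta)/(\ep p))$, and the integral is $\ep p\int\psi(S)=\ep Ap$. If $p<0$, then $Y_\theta=1-S((\theta-x(t))/(\ep|p|))$, and $\psi(1-v)=-\psi(v)$ gives $\ep Ap$ again. If $p=0$, the integral vanishes.
\end{proof}

\begin{proposition}\label{amplifier}
For every nonnegative $\kappa\in C_c^\infty(\R)$, the operator $U\mapsto\kappa'*U$ is realizable.
\end{proposition}

\begin{proof}
After a shift, write $\kappa=B\kappa_0$ with $B>0$ and $\kappa_0$ a probability density on $[0,\infty)$; the case $\kappa=0$ follows by a limit. Let $\n U\le R$. Below, constants depend only on $R$, $\kappa$ and $T$. Put
\[
n=\lfloor B/(\ep A)\rfloor,\qquad\delta=\ep^2,\qquad\ell=\ep^{2/3},
\]
let $\gamma$ be the uniform density on $[0,\ell]$, and choose $J$ with $J\delta\ge(2\n T_1^2)^{n+1}R$.

The source sends its whole signal to a vertex $s_0$ through a pipe with density $\kappa_0$. For $0\le i<n$, the vertex $s_i$ sends the slices $\phi_j$, without delay, to $2J$ new vertices. The $j$th of them sends $\mathrm{id}-\psi_j$ to $s_{i+1}$ through a pipe with density $\gamma$, and sends $\psi_j$ to the sink with a delay $\Delta_i$ to be chosen. This is a circuit. The signals at the vertices $s_i$ are
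\[
x_0=T_\ep*\kappa_0*U,\qquad x_{i+1}=\gamma*T_\ep*(T_\ep*x_i-Xx_i),
\]
because by induction $\n{x_i}\le(2\n T_1^2)^{i+1}R\le J\delta$.

Let $p=\max_{i\le n}\Lip x_i$, which is finite. By Lemma~\ref{slice}, $x_{i+1}$ is the convolution of $\gamma$ with a function of Lipschitz constant at most $Cp$. Since also $\Lip x_0'\le C$, we have $\Lip x_i'\le C(1+p)/\ell$ for all $i$. Hence
\begin{equation}\label{excess}
\n{Xx_i-\ep Ax_i'}\le C(1+p)\,\ep^2/\ell .
\end{equation}
Put $\beta=A+2\int tT(t)\,dt$. Taylor's formula and the second moment of $|T|$ now give
\[
T_\ep*(T_\ep*x_i-Xx_i)=x_i(\cdot-\ep\beta)+w_i,\qquad\n{w_i}\le C(1+p)\,\ep^2/\ell .
\]
With $\Gamma=\gamma(\cdot-\ep\beta)$, it follows that
\[
x_i=\Gamma^{*i}*x_0+\sum_{k=1}^i\Gamma^{*(k-1)}*\gamma*w_{i-k}.
\]
The density $\gamma^{*k}$ is unimodal. Its maximum is at most $C/(\ell\sqrt k)$, by Fourier inversion and the bound $\int|\sin s/s|^kds\le C/\sqrt k$ for $k\ge2$. So its derivative has total variation at most $C/(\ell\sqrt k)$, and
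\[
\n{x_i'-\Gamma^{*i}*x_0'}\le C(1+p)\frac{\ep^2\sqrt n}{\ell^2}\le C(1+p)\,\ep^{1/6}.
\]
In particular $p\le C+C(1+p)\ep^{1/6}$, and therefore $p\le C$ for small $\ep$.

Let $\alpha$ be the mean of $\Gamma$. The probability density $\Gamma^{*i}$ has mean $i\alpha$ and variance $i\ell^2/12\le C\ep^{1/3}$. Moreover, $\n{x_0'-\kappa_0'*U}\le C\ep$. Together with~\eqref{excess}, this gives
\[
\n{Xx_i-\ep A\,(\kappa_0'*U)(\cdot-i\alpha)}\le C\ep^{7/6},\qquad 0\le i<n .
\]
For $\Delta\ge n|\alpha|$ take $\Delta_i=\Delta-i\alpha$. The output $T_\ep*\sum_i(Xx_i)(\cdot-\Delta_i)$ then differs from $(\kappa'*U)(\cdot-\Delta)$ by at most $C\ep^{1/6}$.
\end{proof}

Let $\mathcal K=\{\kappa''\mid\kappa\in C_c^\infty(\R)\}$. It is a vector space invariant under translations.

\begin{proposition}\label{approx}
Let $K\in\mathcal K$ and $D>0$, and let $G\colon C[-D,D]\to\R$ be continuous with $G(0)=0$. Then the operator $(\mathcal FU)(t)=G((K*U)(t+\cdot))$ is realizable.
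\end{proposition}

\begin{proof}
Identifying the sink of one circuit with the source of another composes their outputs. So convolution with $\kappa'*\zeta'=\kappa''*\zeta$ is realizable for nonnegative $\kappa,\zeta\in C_c^\infty$. Letting $\zeta$ run through an approximate identity, we obtain convolution with $\kappa''$. For $\kappa$ of arbitrary sign, take a nonnegative bump $\zeta$ equal to $1$ near $0$. For large $s$ the function $\kappa+\n\kappa\zeta(\cdot/s)$ is nonnegative, and its second derivative tends to $\kappa''$ in $L^1$. Thus convolution with any $K_1\in\mathcal K$ is realizable.

Let $\phi$ be nondecreasing, with $\phi(0)=0$ and $\Lip\phi\le1$. Appending a new sink through an arc which carries $\phi$ and $\delta_0$ changes the output to $T_\ep*\phi(\mathcal C_\ep U)$. The functions $K_1*U$ with $\n U\le R$ are uniformly Lipschitz, so $U\mapsto\phi(K_1*U)$ is realizable. Since $K_1$ may be multiplied by any real number, this extends to every monotone Lipschitz $\phi$ vanishing at $0$.

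Given $n$ circuits, identify their sources, identify their sinks, and replace $\phi_a(v)$ by $\phi_a(v/n)$ on the arcs leaving the source. The result is a circuit whose output is the sum of the $n$ outputs for the input $U/n$. The factor $1/n$ can be absorbed in the kernels, and each Lipschitz function is a sum of two monotone Lipschitz functions. Hence all the finite sums
\begin{equation}\label{ridge}
U\mapsto\sum_j\phi_j(K_j*U),\qquad K_j\in\mathcal K,\quad\phi_j\text{ Lipschitz},\quad\phi_j(0)=0,
\end{equation}
are realizable.

The segments $(K*U)(t+\cdot)$ with $\n U\le R$ lie in a compact subset of $C[-D,D]$ containing $0$. By the Stone--Weierstrass theorem, on this set $G$ is a uniform limit of real trigonometric polynomials in finitely many point evaluations. After subtraction of their values at $0$, these define operators of the form~\eqref{ridge}, where each $K_j$ is a linear combination of translates of $K$.
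\end{proof}

\section{Realization of arbitrary dynamics}\label{real}
Let $d\ge1$ and $Q=[0,1]^d$. Fix a continuous function $b$ with $1_{[-3,3]}\le b\le1_{[-4,4]}$. A point $\xi\in Q$ is encoded by the pulse
\[
P_\xi(t)=3\,b(4t)+\sum_{i=1}^d\xi^{i}\,b(t-8i),
\]
which consists of a marker of height $3$ followed by plateaus of heights $\xi^1,\dots,\xi^d$. Its support lies in $[-1,8d+4]$. Put $D=8d+20$.

\begin{theorem}\label{universal}
Let $\nu$ be a memory, $L>\Lo(\nu)$, $f\colon Q\to Q$ a continuous map and $\eta>0$. There is an autonomous system~\eqref{sys} satisfying {\rm(H1)--(H2)} with $\nu_i=\nu$ and $L_i=L$ for all $i$, with real analytic transport functions and compactly supported transit measures, which has the following properties for some $\ep,a>0$ and $\Delta\ge20D$.
\begin{itemize}
\item[\rm(i)] There is a family of positive solutions $z^\xi$, $\xi\in Q$, with initial time $(8d+4)/\ep$, uniformly bounded and uniformly Lipschitz, such that
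\begin{equation}\label{train}
\Big|z_1^\xi(t/\ep)-a-\sum_{n\ge0}P_{\xi_n}(t-t_n)\Big|\le\eta,\qquad t\in\R .
\end{equation}
Here $t_0=0$, $\xi_0=\xi$, the points $\xi_n\in Q$ depend continuously on $\xi$, and
\begin{equation}\label{orbit}
|t_{n+1}-t_n-\Delta|\le2,\qquad|\xi_{n+1}-f(\xi_n)|\le\eta .
\end{equation}
\item[\rm(ii)] Every solution whose initial datum is close enough to that of $z^\xi$ is bounded and satisfies \eqref{train}--\eqref{orbit}, with its own sequences $t_n$ and $\xi_n$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume $\eta\le1/4$. Since $f$ is uniformly continuous and $\eta$ is arbitrary, it is enough to obtain $\xi_{n+1}=f(\hat\xi_n)$ with $|\hat\xi_n-\xi_n|\le\eta$.

\emph{Step 1: an operator which updates pulses.} Let $\kappa$ be an even smooth probability density supported in $[-1/4,1/4]$, and put
\[
K=\kappa-\tfrac12\kappa(\cdot-D)-\tfrac12\kappa(\cdot+D).
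\]
Its integral and first moment vanish, so $K\in\mathcal K$; also $\n K_1=2$. For a continuous function $W$ put $\chi=(W-2)_+$ and
\[
w(s)=\max\Big\{\frac12,\int_{-3}^3\chi(s+u)\,du\Big\},\qquad
\tau(s)=s+\frac1{w(s)}\int_{-3}^3u\,\chi(s+u)\,du .
\]
Let $\zeta(s)$ be the projection of $(W(\tau(s)+8i))_{i=1}^d$ onto $Q$, and define
\[
(HW)(t)=\int_\R P_{f(\zeta(s))}(t-\tau(s))\,\frac{\chi(s)}{w(s)}\,ds .
\]
Since $|\tau(s)-s|\le3$, the value $(HW)(t)$ is a continuous functional of the restriction of $W(t+\cdot)$ to $[-D,D]$. It vanishes if $W\le2$ there. By Proposition~\ref{approx}, $\mathcal FU=H(K*U)$ is realizable. The value $(\mathcal FU)(t)$ depends only on $U$ in $[t-3D,t+3D]$.

Suppose that $U=\sum_nP_{\xi_n}(\cdot-t_n)+e$, with $t_{n+1}-t_n\ge10D$ and $\n e\le\eta/2$, and let $W=K*U$. The error contributes at most $\eta$ to $W$. The two translated terms of $K$ contribute a nonpositive function which vanishes on each $[t_n-2,t_n+8d+2]$. Hence $\chi$ is supported in the intervals $|t-t_n|\le5/4$, and $\chi\ge3/4$ for $|t-t_n|\le1/2$. On the $n$th of these intervals, $w$ is the integral of $\chi$ over the interval and $\tau$ is its center of mass $\hat t_n$. There $\zeta$ is a constant $\hat\xi_n$. Thus
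\begin{equation}\label{update}
\mathcal FU=\sum_nP_{f(\hat\xi_n)}(\cdot-\hat t_n),\qquad|\hat t_n-t_n|\le\tfrac54,\qquad|\hat\xi_n-\xi_n|\le\eta .
\end{equation}
The pair $(\hat t_n,\hat\xi_n)$ depends only on $t_n$, $\xi_n$ and the restriction of $e$ to $[t_n-3D,t_n+3D]$, and it does so continuously.

Now let $U$ be continuous on $(-\infty,t^*]$, with $|U|\le1$ for $t\le-1$, and suppose that
\begin{equation}\label{loop}
U=P_\xi+(\mathcal FU)(\cdot-\Delta)+e,\qquad\n e\le\eta/2,
\end{equation}
where $\Delta\ge20D$. Extend $e$ by a constant beyond $t^*$, and define $t_0=0$, $\xi_0=\xi$, $t_{n+1}=\hat t_n+\Delta$ and $\xi_{n+1}=f(\hat\xi_n)$. By~\eqref{update}, the function $\sum_nP_{\xi_n}(\cdot-t_n)+e$ also solves~\eqref{loop}, and it agrees with $U$ near $-\infty$. By the method of steps it equals $U$. In particular $\n U\le3+\eta/2$.

\emph{Step 2: the closed network.} Choose $\ep$, $\Delta\ge20D$ and a circuit such that
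\[
\n{T_\ep*P_\xi-P_\xi}\le\eta/6\quad(\xi\in Q),\qquad
\n{\mathcal C_\ep U-(\mathcal FU)(\cdot-\Delta)}\le\eta/6\quad(\n U\le4).
\]
Identify its source and its sink, and call this vertex $1$. The circuit is acyclic and its operations are causal and Lipschitz. Hence there are $B,\delta>0$ with the following property. If bounded continuous functions $x_i$ on $(-\infty,t^*]$ satisfy $\n{x_1}\le4$ and
\begin{equation}\label{residual}
\Big\|x_i-T_\ep*\Big(\sum_{a\colon j\to i}\mu_a*\phi_a(x_j)+1_{\{i=1\}}P_\xi\Big)\Big\|\le\delta\qquad\text{for all }i,
\end{equation}
then $\n{x_i}\le B$ and $\n{x_1-T_\ep*P_\xi-\mathcal C_\ep x_1}\le\eta/6$. Consequently $x_1$ satisfies~\eqref{loop}.

Add a vertex $0$, the reservoir. It receives the waste of each other vertex along an arc without delay, so that the functions on the $n_i$ arcs leaving $i\ne0$ add up to the identity. For small $\theta>0$, let $\zeta_\theta$ be the centered Gaussian density of variance $\theta$, and replace each of these functions by
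\[
\phi_a^\theta(v)=(1-\theta)\big(\zeta_\theta*\phi_a(v)-\zeta_\theta*\phi_a(0)\big)+\theta v/n_i .
\]
The new functions are analytic, have slopes at least $\theta/n_i$, still add up to the identity, and converge locally uniformly to $\phi_a$ as $\theta\to0$. Finally add an arc $0\to1$, without delay, with the function $\theta v$.

Give every vertex the memory $\nu$, and take $L$ times these functions as transport functions. The graph is strongly connected, so in the original time we have a closed system satisfying (H1)--(H2) with $L_i=L$.

\emph{Step 3: the solutions.} Add the external inflow $LP_\xi(\ep t)$ to the equation of compartment $1$. Let $x^\xi$ be the solution, written in the new time, which vanishes for $t\le-1$. It depends continuously on $\xi$, locally uniformly in time, and it solves the closed system for $t\ge8d+4$.

Suppose that $|x_1^\xi|\le4$ and $|x_i^\xi|\le B+1$ for $i\ne0$ on $(-\infty,t^*]$. The total mass equals the amount injected so far, which is bounded independently of $\xi$, $\theta$ and $t^*$. The same is true of the mass in the pipes and in the compartments $i\ne0$, since the arc leaving the reservoir stores nothing. Hence the remaining term $z_0-\nu*z_0$ of the mass is bounded, and convolution with $\rho$ bounds the content of the reservoir independently of $\xi$, $\theta$ and $t^*$.

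Therefore $\theta x_0^\xi$ and the differences $\phi_a^\theta(x^\xi_j)-\phi_a(x^\xi_j)$ tend uniformly to zero with $\theta$. By Lemma~\ref{linear}(ii), each $x_i^\xi$ with $i\ne0$ is the convolution of $T_\ep$ with its inflow divided by $L$. So~\eqref{residual} holds with $\delta/2$ once $\theta$ is small. Steps 1 and~2 then improve the assumed bounds to $|x_1^\xi|\le3+\eta/2$ and $|x_i^\xi|\le B$. By continuity the bounds hold for all time. Step~1 gives the representation of $x^\xi_1$ and the continuity of $\xi_n$ in $\xi$. The equation and $z_i=\rho*(z_i-\nu*z_i)$ give the uniform Lipschitz bound.

Now let $x$ be within $\delta'$ of $x^\xi$ for $t\le8d+4$ and solve the closed system afterwards. For $i\neq0$, consider the difference between $x_i$ and the convolution of $T_\ep$ with its inflow divided by $L$, the pulse included. It is $O(\delta')$ up to time $8d+4$ and solves the homogeneous equation later. By Lemma~\ref{linear}(ii) it remains $O(\delta')$. The mass also changes by $O(\delta')$. For small $\delta'$ the previous argument therefore applies to $x$, with $\delta$ in place of $\delta/2$. This proves (ii).

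Finally, move the origin to an equilibrium $E(k)$ with $k$ very negative. By Lemma~\ref{equil} all these bounded solutions become positive, and~\eqref{train} holds with $a=-E_1(k)$.
\end{proof}

\section{Applications: the exact thresholds}\label{appl}
Fix a memory $\nu\ne0$ and $L>0$. Let $\mathcal N(\nu,L)$ be the class of all autonomous systems satisfying (H1)--(H2) with $\nu_i=\nu$ and $L_i=L$, with any number of compartments and any pipes.

\begin{theorem}\label{thresholds}
\begin{itemize}
\item[\rm(i)] All the solutions of all the systems in $\mathcal N(\nu,L)$ converge if and only if $L\le\Lo(\nu)$.
\item[\rm(ii)] All the solutions of all the systems in $\mathcal N(\nu,L)$ with fixed routing converge if and only if $L\le\Le(\nu)$.
\item[\rm(iii)] If $L>\Lo(\nu)$, some analytic system in $\mathcal N(\nu,L)$ has an open set of initial data with bounded solutions which do not converge. It also has a positively invariant set, compact for the compact-open topology, with positive topological entropy. If moreover $L<\Le(\nu)$, each equilibrium of this system is asymptotically stable within its level of mass.
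\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{conv} gives sufficiency in (i) and (ii), and necessity in (i) follows from (iii). For necessity in (ii), let $L>\Le(\nu)$ and consider
\[
\big|L+i\alpha(1-\widehat\nu(i\alpha))\big|^2-L^2
=\alpha^2|1-\widehat\nu(i\alpha)|^2-2L\alpha\int\sin(\alpha s)\,d\nu(s).
\]
As $\alpha\downarrow0$ this equals $\alpha^2((1-c)^2-2Lm+o(1))<0$, and it is positive for large $\alpha$. Hence $L+i\alpha(1-\widehat\nu(i\alpha))=Le^{-i\alpha\sigma}$ for some $\alpha,\sigma>0$. Then $2+\sin\alpha t$ solves $(z-\nu*z)'=-Lz+Lz(\cdot-\sigma)$.

For (iii), apply Theorem~\ref{universal} with $d=1$, $\eta=1/20$ and a map $f$ such that $f(0.1)=f(0.9)=0$ and $f(0.4)=f(0.6)=1$. No solution satisfying~\eqref{train} converges, which gives the open set.

Put $I_0=[0.1,0.4]$ and $I_1=[0.6,0.9]$. If $\xi\mapsto\xi_n$ maps a closed interval onto $I_0$ or $I_1$, then by~\eqref{orbit} the image of that interval under $\xi\mapsto\xi_{n+1}$ contains both. So it has closed subintervals which are mapped onto each of them. Consequently, for every sequence $(s_n)$ of zeros and ones there is $\xi$ with $\xi_n\in I_{s_n}$ for all $n$.

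Suppose that the first components of two of these solutions differ by at most $\eta$ for $0\le \ep t\le(n+1)(\Delta+2)$. Their pulse trains then differ by at most $3\eta$ there. Comparing the markers inductively gives $|t_j-\tilde t_j|\le1$ for $j\le n$. Evaluating the trains at $t_j+8$ gives $|\xi_j-\tilde\xi_j|\le3\eta<0.2$, so the first $n+1$ symbols agree. Thus $2^{n+1}$ solutions are pairwise separated in a time proportional to $n+1$. The closure of the orbits of the $z^\xi$ is compact by the uniform bounds, and it has positive entropy. The last assertion is Corollary~\ref{local}.
\end{proof}

For the scalar equation, the example in the proof of (ii) and Theorems~\ref{conv} and~\ref{copy} give the following criterion.

\begin{corollary}
Let $0<c<1$ and $\tau,L>0$. All the solutions of~\eqref{scalar} converge, for every $\sigma\ge0$ and every $h$ whose slopes lie in a compact subset of $(0,L]$, if and only if
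\[
2\,c\,\tau L\le(1-c)^2 .
\]
Under this condition, if $h$ varies almost periodically as in Theorem~\ref{copy}, then for sufficiently slow variation all the solutions with mass in a given bounded interval are asymptotically almost periodic.
\end{corollary}

\end{document}
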